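\documentclass[11pt,twoside]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\SE}{\mathsf{SE}(2)}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\arccot}{arccot}

\title{Integrability and chaos for two charges on a plane\\ in a uniform magnetic field}
\author{Claude}
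\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the masses and charges for which the motion of two particles on a plane, interacting by Coulomb's law in a uniform magnetic field, is integrable. The answer depends only on the ratio of the two gyrofrequencies. Besides the known ratio $1$, the system is integrable for the ratios $-1$, $2$ and $1/2$, and we give the additional integral explicitly. For every other ratio the reduced system has positive topological entropy at all sufficiently high energies, and has no additional analytic integral. This settles the two cases left open by Pinheiro and MacKay in 2006.
\end{abstract}

\tableofcontents

\section{Introduction}

Two charged particles moving on a plane, with a uniform magnetic field perpendicular to it, form a Hamiltonian system with four degrees of freedom. The symmetry group $\SE$ reduces it to two degrees of freedom, so one further integral would make it integrable. We take the interaction to be Coulomb's, so that without the field this is the Kepler problem. With a field of strength $B$, the particle of mass $\mu_j$ and charge $e_j$ has a \emph{gyrofrequency} $\Omega_j=e_jB/\mu_j$.

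The basic study of this system is by Pinheiro and MacKay \cite{PM1}, who treat the spatial version in \cite{PM2}. They show that the planar problem is integrable if $\Omega_1=\Omega_2$. For charges of opposite sign with $\Omega_1+\Omega_2\neq0$, they find chaotic motion in suitable parameter regimes. Two cases were left open: gyrofrequencies that sum to zero, and charges of the same sign with unequal gyrofrequencies. Special trajectories have since been classified by Escobar-Ruiz and Turbiner \cite{ET}, but as far as we know these two cases have remained undecided, apart from positronium (see Remark \ref{rmk:positronium}).

In this paper we decide the question for all masses and all non-zero charges. We show that \emph{the reduced system is integrable if and only if}
\begin{equation}\label{eq:ratios}
\Omega_1/\Omega_2\in\left\{-1,\ \tfrac12,\ 1,\ 2\right\}.
\end{equation}
The two directions are Theorems \ref{thm:integrable} and \ref{thm:chaos}.

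\subsubsection*{Reduction and the integrable ratios}

We use the approach taken by Balabanova and Montaldi \cite{BM} for two particles on a sphere. The magnetic field is placed in the symplectic form, as proposed by Littlejohn \cite{Lit} and also done in \cite{PM1}, and Poisson reduction gives a five dimensional system with a Casimir. In \cite{BM} a transformation of the phase space then carries results from equal charges over to opposite charges.

The plane has its own version of that last step. The reduced equations involve the three frequencies $0,\Omega_1,\Omega_2$ symmetrically, and passing to a rotating frame shifts all three by the same amount. This gives the problems with ratios $-1$, $2$ and $1/2$ a common form: they are the ones in which the three frequencies are in arithmetic progression. In Section \ref{sec:integrable} we find a single integral that covers all of them, for arbitrary masses.

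\subsubsection*{The remaining ratios}

At high energy the interaction matters only near collisions. We build chaotic motions from orbits of the non-interacting system that run from one collision to another. These are Poincar\'e's solutions of the second species, developed by Bolotin and MacKay \cite{BoM} and applied to this problem in \cite{PM1}; see also \cite{FNS}.

In Section \ref{sec:collisions} we show that the collision orbits correspond to the intersections of a circle with a plane curve $\Gamma$ determined by the three frequencies. For an irrational ratio there are enough intersections for the usual construction. For a rational ratio there may be too few, and we use in addition the orbits that return to collision after a full period. This leads to a Melnikov function, expressed through the Newtonian field of a uniform mass distribution on $\Gamma$. It is non-zero as soon as $\Gamma$ is curved, and $\Gamma$ is straight only for the ratios $-1$, $2$ and $1/2$. The horseshoe is constructed in Section \ref{sec:chaos}, and the estimates it needs are proved in the appendix.

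\section{The setup}

We identify the plane with $\C$ and write $a\cdot b=\re(\bar ab)$ and $a\times b=\im(\bar ab)$, so that $a\times ib=a\cdot b$ and $a\cdot ib=b\times a$. Throughout, $\mu_1,\mu_2>0$ and $e_1,e_2,B\ne0$.

Let $q_j=x_j+iy_j$ be the positions, $v_j$ the velocities and $p_j=\mu_jv_j$, and put $r=q_1-q_2\neq0$. The Hamiltonian and the symplectic form are
\[
H=\frac{|p_1|^2}{2\mu_1}+\frac{|p_2|^2}{2\mu_2}+\frac{e_1e_2}{|r|},\qquad
\sum_{j=1}^2\bigl(\dd x_j\wedge\dd p_{x_j}+\dd y_j\wedge\dd p_{y_j}+e_jB\,\dd x_j\wedge\dd y_j\bigr),
\]
and the equations of motion are
\begin{equation}\label{eq:newton}
\dot v_1=i\Omega_1v_1+\frac{e_1e_2}{\mu_1}\frac{r}{|r|^3},\qquad
\dot v_2=i\Omega_2v_2-\frac{e_1e_2}{\mu_2}\frac{r}{|r|^3}.
\end{equation}
Translations and rotations are generated by the conserved quantities
\[
P=\sum_j(p_j-ie_jBq_j),\qquad J=\sum_j\left(q_j\times p_j-\tfrac12e_jB|q_j|^2\right),
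\]
where $\{P_x,P_y\}=(e_1+e_2)B$. The combination $C=|P|^2+2(e_1+e_2)BJ$ is invariant under $\SE$, and so descends to a Casimir of the reduced system.

If $\Omega_1=\Omega_2$ then $|p_1+p_2|^2$ is conserved, and this is the integrable case of \cite{PM1}. From now on we assume $\Omega_1\ne\Omega_2$.

\subsubsection*{The reduced equations}

Put $\alpha_j=\mu_j/(\mu_1+\mu_2)$, and introduce the variables
\[
u=v_1-v_2,\qquad w=(\Omega_2-\Omega_1)(\alpha_1v_1+\alpha_2v_2)
\]
and the constants
\[
\sigma=\Omega_1+\Omega_2,\quad c=\alpha_1\Omega_1+\alpha_2\Omega_2,\quad \lambda=\alpha_1\alpha_2(\Omega_1-\Omega_2)^2,\quad \eps=e_1e_2\left(\mu_1^{-1}+\mu_2^{-1}\right).
\]
They satisfy $c(\sigma-c)-\lambda=\Omega_1\Omega_2$. With $f=\eps r/|r|^3$, equations \eqref{eq:newton} become
\begin{equation}\label{eq:reduced}
\dot r=u,\qquad \dot u=i(\sigma-c)u-iw+f,\qquad \dot w=icw-i\lambda u .
\end{equation}
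Up to positive constant factors, $H$ and $C$ are
\begin{equation}\label{eq:HC}
\cH=\frac{|u|^2}2+\frac{|w|^2}{2\lambda}+\frac{\eps}{|r|},\qquad
\cC=|w|^2+2\lambda\, r\times(w+cu)-\lambda\Omega_1\Omega_2|r|^2 .
\end{equation}
The \emph{reduced space} is the quotient of $\{(r,u,w)\in\C^3:r\ne0\}$ by rotations, a connected analytic manifold of dimension five. We call the reduced system \emph{integrable} if it has a real analytic first integral that is functionally independent of $\cH$ and $\cC$.

Writing $D=\dd/\dd t$ and eliminating $u$ and $w$ from \eqref{eq:reduced} gives
\begin{equation}\label{eq:third}
D(D-i\Omega_1)(D-i\Omega_2)\,r=(D-ic)f .
\end{equation}
Let $\omega_1<\omega_2<\omega_3$ be the numbers $0,\Omega_1,\Omega_2$ in increasing order. They are in arithmetic progression precisely when $\Omega_1/\Omega_2$ is $-1$, $1/2$ or $2$.

\begin{rmk}\label{rmk:scaling}
Multiplying $(r,u,w)$ by $\kappa>0$ takes solutions with coupling $\eps$ to solutions with coupling $\kappa^3\eps$, and multiplies $\cH$ and $\cC$ by $\kappa^2$. High energy is therefore equivalent to small $\eps$ of the same sign. We call the linear system with $\eps=0$ the \emph{free} system.
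\end{rmk}

\section{Frequencies in arithmetic progression}\label{sec:integrable}

Suppose the three frequencies are $\omega-\Delta,\ \omega,\ \omega+\Delta$, so that $\sigma=3\omega$. Let $\cD=D-i\omega$ be the time derivative in the frame rotating with angular velocity $\omega$, and put $\beta=\omega-c$. Then \eqref{eq:third} reads
\[
\cD(\cD^2+\Delta^2)r=(\cD+i\beta)f.
\]
Define
\[
U=u-i\omega r,\qquad A=i\beta u-iw+(\Delta^2-\omega^2)r .
\]
By \eqref{eq:reduced} we have $A=(\cD^2+\Delta^2)r-f$, and hence
\begin{equation}\label{eq:rotating}
\cD r=U,\qquad \cD U=-\Delta^2r+A+f,\qquad \cD A=i\beta f .
\end{equation}
In terms of the velocities, $A=i\Omega_1(v_1+v_2)+\Omega_1^2r$ when $\Omega_2=-\Omega_1$, and $A=i\Omega_2v_2$ when $\Omega_1=2\Omega_2$.

Consider the rotation invariant functions
\[
L=r\times U,\qquad N=r\times A,\qquad Z=A\times U-\frac{\beta\eps}{|r|}.
\]
Their time derivatives may be computed with $\cD$ in place of $D$. We use the identities
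\[
r\times f=0,\qquad r\cdot f=\frac{\eps}{|r|},\qquad f\cdot U=-\frac{\dd}{\dd t}\frac{\eps}{|r|},\qquad \cD\frac{r}{|r|}=\frac{iLr}{|r|^3}.
\]
Together with \eqref{eq:rotating} they give
\begin{equation}\label{eq:LNZ}
\dot L=N,\qquad \dot N=-Z,\qquad \dot Z=\Delta^2N-\frac{\eps N}{|r|^3},\qquad \frac{\dd}{\dd t}\frac{A\cdot r}{|r|}=\frac{LN}{|r|^3}.
\end{equation}
Now set
\begin{equation}\label{eq:F}
\cF=\Delta^2L^2-2LZ-N^2-2\eps\,\frac{A\cdot r}{|r|}.
\end{equation}
Differentiating term by term,
\[
\dot\cF=2\Delta^2LN-\Bigl(2NZ+2\Delta^2LN-\frac{2\eps LN}{|r|^3}\Bigr)+2NZ-\frac{2\eps LN}{|r|^3}=0 .
\]

It remains to check independence. If $\dd\cF\wedge\dd\cH\wedge\dd\cC$ vanished identically, then by scaling so would $\dd\cF_0\wedge\dd\cH_0\wedge\dd\cC$, where $\cF_0$ and $\cH_0$ are the polynomials obtained by putting $\eps=0$. Take a point with $r=0$, $w\ne0$ and $A\times u\neq0$. The restrictions of $\cH_0$ and $\cC$ to the subspace $\{r=0\}$ have independent differentials there. The function $\cF_0$ vanishes on that subspace, while its differential $\delta r\mapsto-2(A\times u)(\delta r\times u)$ is non-zero. So the three differentials are independent.

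Finally, $\cF$ is $\SE$-invariant, so it Poisson commutes with $P$ and $J$. If $e_1+e_2\ne0$, the functions $H,\cF,|P|^2,J$ are in involution. They are independent because $H,\cF,C$ are independent invariant functions, whereas $|P|^2$ changes under translations. If $e_1+e_2=0$, the same holds for $H,\cF,P_x,P_y$, since then $C=|P|^2$ and $\arg P$ changes under rotations. We arrive at our first result.

\begin{theorem}\label{thm:integrable}
Suppose $\Omega_1/\Omega_2\in\{-1,\frac12,2\}$, the masses being otherwise arbitrary. Then the function $\cF$ in \eqref{eq:F} is an analytic first integral of the reduced system, independent of $\cH$ and $\cC$. The original system with four degrees of freedom is Liouville integrable.
\end{theorem}

\begin{rmk}\label{rmk:positronium}
For equal masses and opposite charges (positronium) we have $\omega=\beta=0$, so $A$ is constant. Then \eqref{eq:rotating} describes a Coulomb centre together with an isotropic oscillator centred at the fixed point $A/\Delta^2$. This is a special case of Lagrange's extension of the problem of two fixed centres, and $\cF$ is its classical integral. We obtained \eqref{eq:F} by correcting that integral for the motion of the centre when $\beta\neq0$.
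\end{rmk}

\section{Collision orbits of the free system}\label{sec:collisions}

Fix $\rho>0$, and consider the free orbits with $\cH_0=\frac12+\frac{\rho^2}{2\lambda}$ and $\cC=\rho^2$. By \eqref{eq:HC}, at a collision such an orbit has $|u|=1$ and $|w|=\rho$. Up to rotation it is therefore one of the orbits $\gamma_\theta$ with initial condition
\[
(r,u,w)=(0,1,\rho e^{i\theta}),\qquad\theta\in\R/2\pi\Z .
\]
We refer to $\arg(w/u)$ as the \emph{angle} of a collision, and put $\nu_\theta=c+\rho e^{i\theta}$.

\subsection{The collision curve}

The free solution of \eqref{eq:third} with $E(0)=E'(0)=0$ and $E''(0)=1$ is
\[
E(t)=\sum_{k=1}^3a_ke^{i\omega_kt},\qquad a_k=-\prod_{j\neq k}(\omega_k-\omega_j)^{-1}.
\]
Here $a_1,a_3<0$ and $a_2=-a_1-a_3$. By strict convexity of the unit disc, $E(t)=0$ only when the three exponentials coincide, and one of them is $1$. If $\Omega_1/\Omega_2$ is rational, the zeros of $E$ are thus the multiples of the least common period $T_0$ of the free flow. Otherwise $t=0$ is the only zero, and we put $T_0=\infty$. The \emph{collision curve} $\Gamma$ is
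\[
z(t)=-i\,\frac{E'(t)}{E(t)},\qquad 0<t<T_0 .
\]
Along $\gamma_\theta$ we have $\ddot r(0)=i(\sigma-\nu_\theta)$, while $E'''(0)=i\sigma$. Comparing initial conditions gives
\begin{equation}\label{eq:r}
r(t)=E'(t)-i\nu_\theta E(t)=iE(t)\bigl(z(t)-\nu_\theta\bigr).
\end{equation}
So $\gamma_\theta$ has a collision at time $T\in(0,T_0)$ exactly when $z(T)=\nu_\theta$.

Since $E(-t)=\overline{E(t)}$, we have $z(-t)=\overline{z(t)}$. Seen from the collision at time $T$, the orbit had a collision at time $-T$. Applying \eqref{eq:r} with this new origin of time shows that \emph{an orbit leaving with angle $\theta$ arrives with angle $-\theta$}.

We call $\theta$ a \emph{non-degenerate collision angle} if $\gamma_\theta$ has its next collision at a time $T<T_0$, and $\Gamma$ crosses the circle $|z-c|=\rho$ transversally at $t=T$.

\begin{lemma}\label{lem:curve}
The curve $\Gamma$ has the following properties.
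\begin{enumerate}
\item The function $z(t)+2i/t$ is analytic at $t=0$, with value $\sigma/3$.
\item The element of arc length is $\dd s=\dd t/|E|$, and the curvature is $k=|E|(\sigma-3\re z)$.
\item Put $\xi=(\omega_2-\omega_1)/(\omega_3-\omega_1)$ and $t_n=2\pi n/(\omega_3-\omega_1)$. If $n\xi\notin\Z$, then $z(t_n)=\omega_2$, and $z'(t_n)$ is a non-zero real multiple of $e^{-i\pi n\xi}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement follows from $E=t^2/2+i\sigma t^3/6+\cdots$.

For distinct indices $j,k,l$ we have $a_ja_k(\omega_j-\omega_k)^2=a_l$. Hence $EE''-E'^2=-e^{i\sigma t}\bar E$, and $z'=ie^{i\sigma t}\bar E/E^2$. It follows that $|z'|=1/|E|$ and $(\arg z')'=\sigma-3\im(E'/E)=\sigma-3\re z$.

For the last statement we use
\[
iE\,(z-\omega_2)=E'-i\omega_2E=\frac{e^{i\omega_3t}-e^{i\omega_1t}}{i(\omega_3-\omega_1)},\qquad E(t_n)=a_2e^{i\omega_1t_n}\bigl(e^{2\pi in\xi}-1\bigr).
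\]
These give $z(t_n)=\omega_2$ and $1/z'(t_n)=ia_2(e^{2\pi in\xi}-1)=-2a_2\sin(\pi n\xi)\,e^{i\pi n\xi}$.
\end{proof}

\subsection{Choice of the Casimir}

\begin{proposition}\label{prop:rho}
Suppose the frequencies are not in arithmetic progression. Then $\rho$ can be chosen so that there is a non-degenerate collision angle $\theta_1\notin\frac\pi2\Z$ with the following further property.
\begin{enumerate}
\item If $\Omega_1/\Omega_2$ is irrational, there is a second non-degenerate collision angle $\theta_2\ne\theta_1$ with $\theta_1+\theta_2\notin\pi\Z$.
\item If $\Omega_1/\Omega_2$ is rational, the equation $|z(t)-c|=\rho$ has exactly two solutions $T$ and $T_0-T$ in $(0,T_0)$, corresponding to $\theta_1$ and $-\theta_1$, and $k(T)\ne0$.
\end{enumerate}
\end{proposition}

\begin{proof}
In the first case $\xi$ is irrational. By Lemma \ref{lem:curve}, the branches of $\Gamma$ at $t_1,\dots,t_5$ pass through the real point $\omega_2$ with five different tangent lines, none of them vertical. For $\rho$ slightly greater than $|\omega_2-c|$, they therefore meet the circle in five different points. Choose such a $\rho$ that is also a regular value of $t\mapsto|z(t)-c|$. Then all five angles are non-degenerate collision angles. At least one of them, $\theta_1$, lies outside $\frac\pi2\Z$. Of the other four, at most two are equal to $-\theta_1$ or $\pi-\theta_1$.

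In the second case $z$ is $T_0$-periodic, with poles only at the multiples of $T_0$. For large $\rho$, the first part of Lemma \ref{lem:curve} shows that there are exactly two solutions $T$ and $T_0-T$, both transversal. As $\rho\to\infty$ we have $T\to0$ and $\theta_1\to-\pi/2$. The analytic function $\re z$ is not constant, since it takes the value $\sigma/3$ at $t=0$ and the value $\omega_2\neq\sigma/3$ at $t_1$. So for all small $T>0$ it differs from both $\sigma/3$ and $c$. This gives $k(T)\ne0$ and $\theta_1\ne-\pi/2$.
\end{proof}

\section{Chaotic motion}\label{sec:chaos}

We now assume that \eqref{eq:ratios} fails, and fix $\rho$ as in Proposition \ref{prop:rho}. We study the system \eqref{eq:reduced} with small $\eps\neq0$, of either sign, on the level
\[
\mathcal N_\eps=\Bigl\{\cH=\tfrac12+\tfrac{\rho^2}{2\lambda},\ \ \cC=\rho^2\Bigr\}.
\]
States are taken up to rotation.

\subsection{Transitions between encounters}

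Let $\mathcal U$ be a small neighbourhood of the set $\{r=0,\ |u|=1,\ |w|=\rho\}$. On that set the derivative of $r\cdot u$ along the free flow is $1$. So the free orbit of a point of $\mathcal U$ has a unique nearby point of closest approach, where $r\cdot u=0$, and it is reached in time $O(|r|)$. Let $\cL$ and $\Theta$ be the values of $r\times u$ and $\arg(w/u)$ at that point. These are smooth, rotation invariant functions on $\mathcal U$, constant along the free flow. As the derivative of $r\times u$ along the free flow is $O(|r|)$, they satisfy
\begin{equation}\label{eq:LTheta}
\cL=r\times u+O(|r|^2),\qquad \Theta=\arg(w/u)+O(|r|).
\end{equation}
Put $\ell=\cL/\eps$. For $d,\delta,K>0$ define the outgoing and incoming sections, and a \emph{window} around each chosen collision angle $\theta_j$, by
\[
S^\pm=\{x\in\mathcal N_\eps: |r|=d,\ \pm r\cdot u>0\},\qquad
W_j=\{x\in S^+:|\Theta-\theta_j|\le\delta,\ |\ell|\le K\}.
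\]
The \emph{edges} of $W_j$ are the sets where $\Theta=\theta_j\pm\delta$.

Two functions describe the limit $\eps\to0$. The first is Rutherford's deflection angle
\[
\chi(\ell)=2\arccot\ell\in(0,2\pi).
\]
It is strictly decreasing, and $\chi(\cot\frac\alpha2)\equiv\alpha$ modulo $2\pi$. The second is needed only for a rational ratio. There we take $\theta_1\in(-\pi,\pi)$, and for $|\theta|<|\theta_1|$ define
\begin{equation}\label{eq:g}
g(\theta)=\int_\Gamma\frac{(\nu_\theta-c)\times(z-\nu_\theta)}{|z-\nu_\theta|^3}\,\dd s .
\end{equation}
The integral converges, since $\nu_\theta\notin\Gamma$ and the integrand is $O(|z|^{-2})$ at infinity.

\begin{lemma}\label{lem:transitions}
Fix $K,\eta>0$ and a compact set $I\subset\R\setminus\{0\}$. For a rational ratio, fix also a compact interval $Y\subset(-|\theta_1|,|\theta_1|)$. Suppose that $d$, then $\delta$, then $|\eps|$ are chosen sufficiently small.

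In each case below, the orbit of a point with values $(\Theta,\ell)$ returns to $|r|=d$ in bounded time and without collision. Its first return is transversal and depends continuously on the initial point, and the values $(\Theta',\ell')$ there are as follows.
\begin{enumerate}
\item[(a)] \emph{Encounter.} If the point is in $S^-$ and $\ell\in I$, the return is in $S^+$, with
\[
|\Theta'-\Theta-\chi(\ell)|<\eta,\qquad|\ell'-\ell|<\eta.
\]
\item[(b)] \emph{Collision arc.} If the point is in $W_j$, the return is in $S^-$, with $|\Theta'+\theta_j|<\eta$. On one edge of $W_j$ we have $\ell'>K$, and on the other $\ell'<-K$.
\item[(c)] \emph{Full period.} If the ratio is rational and the point is in $S^+$, with $\Theta\in Y$ and $|\ell|\le K$, the return is in $S^-$, with
\[
|\Theta'-\Theta|<\eta,\qquad|\ell'-\ell-g(\Theta)|<\eta.
\]
\end{enumerate}
\end{lemma}

The proof is in the appendix.

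\subsection{The Melnikov function for rational ratios}

Consider an orbit that arrives with angle $-\theta_1$, is deflected to the angle $\theta$, and then runs for a full period. In the limit it leaves with $\ell=\cot\frac{\theta+\theta_1}2$, and comes back with this value increased by $g(\theta)$. To be deflected onto the angle $\theta_1$, it would have to come back with $\ell=\cot\frac{\theta_1-\theta}2$. The discrepancy is
\[
M(\theta)=g(\theta)+\cot\frac{\theta+\theta_1}2+\cot\frac{\theta-\theta_1}2 .
\]

\begin{lemma}\label{lem:melnikov}
On the interval $|\theta|<|\theta_1|$ the function $M$ is odd, analytic and not identically zero.
\end{lemma}

\begin{proof}
The integral \eqref{eq:g} depends analytically on the point $\nu_\theta\notin\Gamma$. It is odd in $\theta$, because $z(T_0-t)=\overline{z(t)}$. We show that $M$ is unbounded as $\theta\to\theta_1$.

Let $z_0$ be the point nearest to $\nu_\theta$ on the branch of $\Gamma$ through $z(T)$. Let $\tau$ and $k$ be the unit tangent and the curvature there, and write $\nu_\theta=z_0+in\tau$. The signed distance $n$ is a smooth function of $\theta$ that vanishes at $\theta_1$. Its derivative is $n'=(\nu_\theta-c)\cdot\tau$, which is non-zero by transversality.

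Measure arc length from $z_0$. For $|s|\le s_0$, with $s_0$ small and fixed,
\begin{align*}
z-\nu_\theta&=\tau\left(s+i\left(\tfrac12ks^2-n\right)+O(|s|^3)\right),\\
|z-\nu_\theta|^{-3}&=(s^2+n^2)^{-3/2}\left(1+O(|n|+s^2)\right).
\end{align*}
The error terms contribute $O\bigl(1+|n|/(s^2+n^2)\bigr)$ to the product, and this has bounded integral. The term $s(s^2+n^2)^{-3/2}$ is odd and integrates to zero. Hence
\[
\int_{-s_0}^{s_0}\frac{z-\nu_\theta}{|z-\nu_\theta|^3}\,\dd s=i\tau\left(-\frac2n+k\log\frac1{|n|}\right)+O(1).
\]
By Proposition \ref{prop:rho}, the rest of $\Gamma$ stays away from $\nu_\theta$, so it contributes $O(1)$ to $g$. Since $(\nu_\theta-c)\times i\tau=n'$ and $n'/n=(\theta-\theta_1)^{-1}+O(1)$, we obtain
\[
g(\theta)=-\frac2{\theta-\theta_1}+n'(\theta_1)\,k(T)\log\frac1{|\theta-\theta_1|}+O(1).
\]
In $M$ the pole cancels against the last cotangent. The logarithm remains, because $k(T)\ne0$.
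\end{proof}

\begin{rmk}
For frequencies in arithmetic progression, $z(t)=\omega-i\Delta\cot(\Delta t/2)$, so $\Gamma$ is a vertical line. If the circle meets it at the angles $\pm\theta_1$, then \eqref{eq:g} gives $g(\theta)=2\sin\theta/(\cos\theta-\cos\theta_1)$. In that case $M$ vanishes identically, in agreement with Theorem \ref{thm:integrable}.
\end{rmk}

\subsection{Construction of a horseshoe}

We use the topological method of stretching along paths (compare \cite{KY}). A path in $W_j$ is called \emph{crossing} if it joins the two edges.

Crossing paths exist. Take the free orbits that leave collision with $|w|=\rho$, $|u|^2=1-2\eps/d$ and angle in $[\theta_j-\delta,\theta_j+\delta]$. They reach $|r|=d$ at points of $\mathcal N_\eps$ with $\ell=0$, and these points form a crossing path.

Now follow any crossing path in $W_j$ along the collision arc (b). On its image, $\Theta$ is within $\eta$ of $-\theta_j$. Moreover, for any closed interval in $[-K,K]$, there is a subpath on which $\ell$ stays in that interval and runs from one end of it to the other. By choosing the interval we produce two routes from $W_1$ back to $W_1$.

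The constants are chosen in the following order. First come the intervals $I_A$ and $I_B$ below, and then $K$, $I$ and $Y$, large enough to contain the values that occur in their interiors. Next $\eta$ is taken small, and finally $d$, $\delta\leq\eta$ and $\eps$ are taken from Lemma \ref{lem:transitions}.

\paragraph{Route A.} The number $\cot\theta_1$ is finite and non-zero. Let $I_A$ be a short closed interval centred on it. As $\ell$ runs through $I_A$, the angle $-\theta_1+\chi(\ell)$ runs through an arc with $\theta_1$ in its interior. By (a), the image of our subpath after the encounter contains a crossing path of $W_1$.

\paragraph{Route B, irrational ratio.} The number $\cot\frac{\theta_1+\theta_2}2$ is finite, non-zero and different from $\cot\theta_1$. Let $I_B$ be a short closed interval centred on it. The argument just given leads from a crossing path of $W_1$ to a crossing path of $W_2$. Repeating it with the same interval leads back to a crossing path of $W_1$.

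\paragraph{Route B, rational ratio.} By Lemma \ref{lem:melnikov} there are arbitrarily small $\theta_*>0$ with $M(\theta_*)=-M(-\theta_*)\ne0$. For one of them put
\[
I_B=\left\{\cot\tfrac{\theta+\theta_1}2:|\theta|\le\theta_*\right\}.
\]
This is a short interval around $\cot\frac{\theta_1}2$, which is non-zero and different from $\cot\theta_1$. Apply the steps (a), (c) and (a) in turn to the point of the subpath with $\ell=\cot\frac{\theta+\theta_1}2$. Up to errors that tend to zero with $\eta$, the values $(\Theta,\ell)$ after the first two steps are
\[
\left(\theta,\ \cot\tfrac{\theta+\theta_1}2\right)\qquad\text{and}\qquad\left(\theta,\ \cot\tfrac{\theta_1-\theta}2+M(\theta)\right).
\]
The last value of $\ell$ is again close to $\cot\frac{\theta_1}2$, so the third step is allowed. After it,
\[
\Theta-\theta_1=\chi\left(\cot\tfrac{\theta_1-\theta}2+M(\theta)\right)-\chi\left(\cot\tfrac{\theta_1-\theta}2\right),
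\]
with an error of the same kind. The right hand side is small, and has opposite signs at $\theta=\pm\theta_*$. So the image contains a crossing path of $W_1$.

\bigskip

Let $W_A$ and $W_B$ be the sets of points of $W_1$ that follow the respective routes back to $W_1$. They are compact, and they are disjoint because $I_A\cap I_B=\emptyset$. The first return map $\Pi:W_A\cup W_B\to W_1$ is continuous and injective, with bounded return time. We have shown that every crossing path has a subpath in $W_A$, and another in $W_B$, whose images under $\Pi$ are crossing paths.

By taking nested subpaths, every infinite sequence of the letters $A$ and $B$ is the itinerary of some point. The compact set $\Lambda$ of points whose forward iterates all lie in $W_A\cup W_B$ therefore has the full shift on two symbols as a factor. So does $\Lambda_0=\bigcap_{n\ge0}\Pi^n(\Lambda)$, on which $\Pi$ is a homeomorphism. The orbits through $\Lambda_0$ form a compact invariant set of the reduced flow. It contains no collisions or rest points, and it has positive topological entropy because the return time is bounded.

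By \eqref{eq:HC}, the differentials of $\cH$ and $\cC$ are independent on $S^+$, and hence along all these orbits. So $\mathcal N_\eps$ is an analytic three dimensional manifold near the invariant set. We now use two classical results.

\paragraph{Katok's theorem \cite{Kat} (for flows, see also \cite{LY}):}{\it
If a smooth flow on a three dimensional manifold has positive topological entropy on a compact invariant set without rest points, then it has a hyperbolic periodic orbit with a transverse homoclinic orbit.}

\paragraph{Moser's theorem \cite[Chapter III]{Mos}:}{\it
If an analytic flow on a connected three dimensional manifold has a hyperbolic periodic orbit with a transverse homoclinic orbit, then all its analytic first integrals are constant.}

\bigskip

A transverse homoclinic orbit persists on the nearby levels of $(\cH,\cC)$. Hence any analytic first integral $F$ of the reduced system satisfies $\dd F\wedge\dd\cH\wedge\dd\cC=0$ on an open set, and so everywhere. Returning to the original coupling by Remark \ref{rmk:scaling} completes the classification.

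\begin{theorem}\label{thm:chaos}
Suppose $\Omega_1/\Omega_2\notin\{-1,\frac12,1,2\}$, with arbitrary masses and with charges of either sign.
\begin{enumerate}
\item For every sufficiently large energy there is a value of the Casimir at which the reduced flow has a compact, collision-free invariant set of positive topological entropy.
\item Every real analytic first integral of the reduced system is functionally dependent on $\cH$ and $\cC$.
\end{enumerate}
\end{theorem}

\begin{rmk}
The planar problem is an invariant subsystem of the spatial problem of \cite{PM2}, which therefore contains the same chaotic sets. We make no claim about the spatial problem at the four ratios \eqref{eq:ratios}. Note also that the second part of the theorem concerns integrals invariant under $\SE$.
\end{rmk}

\appendix
\section{The limit of weak interaction}

Here we prove Lemma \ref{lem:transitions}. By \eqref{eq:LTheta}, the smooth function $\cL-r\times u$ vanishes to second order on $\{r=0\}$, so its gradient in $u$ is $O(|r|^2)$. The force $f$ enters only the equation for $u$, and $r\times f=0$. Along solutions of \eqref{eq:reduced} in $\mathcal U$ we therefore have
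\begin{equation}\label{eq:drift}
\dot\ell=O(1),\qquad\dot\Theta=O\bigl(|\eps|/|r|^2\bigr).
\end{equation}

\subsection*{Encounters}

Let $R$ be a large constant, and consider first the zone $R|\eps|\le|r|\le d$. On $\mathcal N_\eps$, the expressions \eqref{eq:HC} give $|w|=\rho+O(d)$ and $|u|=1+O(d+1/R)$ in this zone, so it lies in $\mathcal U$.

As long as $\ell$ stays within distance $1$ of $I$, equation \eqref{eq:LTheta} gives $|r\times u|/|r|=O(d+1/R)$, and the radial speed is at least $\frac12$. The orbit then crosses the zone monotonically in time at most $2d$. By \eqref{eq:drift}, $\ell$ changes by $O(d)$, which justifies the assumption on $\ell$. The change in $\Theta$ is at most a constant times
\[
\int_{R|\eps|}^{d}\frac{|\eps|}{x^2}\,\dd x\le\frac1R .
\]
All these constants are independent of $R$, $d$ and $\eps$.

In the zone $|r|\le R|\eps|$, divide $r$ and $t$ by $|\eps|$. As $\eps\to0$ with $R$ fixed, the equations converge to the Kepler problem, with $w$ constant. The limiting energy is $\frac12$. By \eqref{eq:LTheta}, the limiting angular momentum is $\pm\ell$, which is bounded and bounded away from zero. The limiting orbits thus form a compact family of collision-free hyperbolic arcs, which leave the zone transversally. Continuous dependence applies uniformly to this family.

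Along each arc, $\ell$ and the Runge--Lenz vector $\ell u+ir/|r|$ are constant. At entry $r/|r|=-u_{\rm in}+O(1/R)$, and at exit $r/|r|=u_{\rm out}+O(1/R)$. Hence
\[
\frac{u_{\rm out}}{u_{\rm in}}=\frac{\ell-i}{\ell+i}+O(1/R)=e^{-i\chi(\ell)}+O(1/R).
\]
So $\arg(w/u)$ increases by $\chi(\ell)+O(1/R)$, and by \eqref{eq:LTheta} so does $\Theta$.

The orbit then crosses the outer zone again, with the same estimates as before. Taking $R$ large, $d$ small and finally $|\eps|$ small proves (a).

\subsection*{Collision arcs}

Fix $d$, and let $\eps\to0$. At a point of closest approach we have $|r||u|=|\cL|$. So a point of $S^+$ with $|\ell|\le K$ and $\Theta=\theta$ tends, uniformly in $\theta$, to the point where $\gamma_\theta$ leaves the region $|r|\le d$. Outside that region the force is a regular perturbation.

Let $T$ be the time of the next collision on $\gamma_{\theta_j}$. For small $d$, this orbit meets $|r|=d$ just twice during $[0,T]$, both times transversally. So the first return is defined and continuous on $W_j$ when $\delta$ and $|\eps|$ are small. As $\eps\to0$, the values of $\Theta$ and $\cL$ at the return converge to their values $\Theta^-(\theta)$ and $\cL^-(\theta)$ on $\gamma_\theta$.

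We have $\Theta^-(\theta_j)=-\theta_j$ and $\cL^-(\theta_j)=0$. By \eqref{eq:r} and non-degeneracy,
\[
\frac{\dd\cL^-}{\dd\theta}(\theta_j)=\frac{\partial r}{\partial\theta}\times\frac{\partial r}{\partial t}=-|E(T)|^2\,\frac{\dd\nu_\theta}{\dd\theta}\times z'(T)\ne0 .
\]
Thus for small $\delta$ the numbers $\cL^-(\theta_j\pm\delta)$ have opposite signs. On the two edges, $\ell'=\cL/\eps$ therefore tends to infinity with opposite signs, which proves (b).

\subsection*{Full periods}

For $\theta\in Y$, the orbit $\gamma_\theta$ has no collision in $(0,T_0)$. As before, the first return is well defined, and the orbit $x(t)$ converges to $\gamma_\theta(t)$ between the times $t_+=O(d)$ and $t_-=T_0-O(d)$ at which it crosses $|r|=d$.

Let $\Phi_t$ be the free flow, which is complex linear and $T_0$-periodic, and put $y(t)=\Phi_{-t}x(t)$. The functions $\cL$ and $\Theta$ take the same values at $y(t_\pm)$ as at $x(t_\pm)$. Moreover,
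\[
y(t_-)-y(t_+)=\eps\int_{t_+}^{t_-}\Phi_{-t}\bigl(0,\,r/|r|^3,\,0\bigr)\,\dd t=O(\eps).
\]
In particular, $\Theta'-\Theta\to0$.

The points $y(t_\pm)$ tend to $(0,1,\rho e^{i\theta})$, where by \eqref{eq:LTheta} the differential of $\cL$ is $\delta r\mapsto\delta r\times1$. The first component of $\Phi_t(0,1,0)$ is
\[
G(t)=E'(t)-icE(t)=iE(t)\bigl(z(t)-c\bigr),
\]
and $G(-t)=-\overline{G(t)}$. It follows that $(G(-t)r)\times1=G(t)\times r$. Using \eqref{eq:r}, we find that as $\eps\to0$,
\[
\ell'-\ell\ \longrightarrow\ \int_{t_+}^{t_-}\frac{G\times r}{|r|^3}\,\dd t=\int_{t_+}^{t_-}\frac{(\nu_\theta-c)\times(z-\nu_\theta)}{|z-\nu_\theta|^3}\,\frac{\dd t}{|E|},
\]
uniformly in $\theta\in Y$. The integrand is bounded on $(0,T_0)$, and $\dd t/|E|=\dd s$ by Lemma \ref{lem:curve}. So the limit is $g(\theta)+O(d)$, which proves (c). \qed

\end{document}
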